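\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\textbf{A short proof of H\"older regularity for the linearized porous medium equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jin and Xiong proved that weak solutions of the linearized porous medium and fast diffusion equations, with measurable coefficients and zero Dirichlet data, are H\"older continuous up to the boundary. We give a short self-contained proof of their theorem. It needs no local maximum principle and no De Giorgi or Moser iteration. A single decay estimate, for the part of the solution lying outside an interval, gives boundedness and H\"older continuity together, at interior, boundary and initial points alike.
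\end{abstract}

\section{Introduction}

Fix $p>-1$, a bounded Lipschitz open set $\Omega\subset\R^n$ with $n\ge1$, and a measurable function $\omega$ comparable to $\dist(\cdot,\pa\Omega)$. We are concerned with the problem
\begin{equation}\label{eq:general}
\begin{split}
a\omega^p\pa_tu-\dv(A\nabla u+du)+b\cdot\nabla u+\omega^pcu+c_0u&=\omega^pf+f_0-\dv\mathbf f\quad\text{in }\Omega\times(-1,0],\\
u&=0\quad\text{on }\pa\Omega\times(-1,0].
\end{split}
\end{equation}
The coefficients are measurable functions of $(x,t)$, and $b,d,\mathbf f$ are vector fields. The matrix $A$ need not be symmetric. For some $0<\lambda\le\Lambda$ and all $\xi\in\R^n$,
\begin{equation}\label{eq:ellip}
\lambda\le a\le\Lambda,\qquad A\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |A\xi|\le\Lambda|\xi|.
\end{equation}

Such equations arise when $\pa_tv^{p+1}=\Delta v$ is linearized at a solution comparable to the distance to the boundary. That comparability is due to DiBenedetto--Kwong--Vespri \cite{DKV} for fast diffusion ($p>0$) and to Aronson--Peletier \cite{AP} for the porous medium equation ($p<0$). For the boundary regularity of these nonlinear problems, see \cite{JX22,JRX}.

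Jin--Xiong \cite{JX} proved that weak solutions of \eqref{eq:general} are H\"older continuous up to the boundary when $\pa_ta$, the lower order coefficients and the data lie in suitable Lebesgue spaces. They follow the method of De Giorgi \cite{DG}. Local boundedness is obtained first, by iteration. The oscillation at boundary points is then reduced by means of a weighted isoperimetric inequality. Interior points need a further argument which propagates measure information in time, initial points are treated next, and the estimates are finally patched together. Our aim is to replace this scheme by one decay estimate.

Weighted versions of the De Giorgi--Nash--Moser theory go back to Fabes--Kenig--Serapioni \cite{FKS} for elliptic equations with $A_2$ weights, and to Chiarenza--Serapioni \cite{CS} and Guti\'errez--Wheeden \cite{GW0,GW} for parabolic ones. As observed in \cite{JX}, the results of \cite{GW0,GW} cover the case $|p|<1$, $a\equiv1$, without lower order terms. Wang \cite{Wang} obtained H\"older estimates when the coefficient of $\pa_tu$ has a time derivative bounded from above. With more regular coefficients, there are Sobolev estimates for related equations by Dong--Phan--Tran \cite{DPT} and Fang--Phan \cite{FP}, and Schauder estimates by Jin--Tu--Xiong--Zheng \cite{JTXZ}.

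After flattening the boundary, the problem is posed in $Q_1^+=B_1^+\times(-1,0]$, where $B_r^+=B_r\cap\{x_n>0\}$:
\begin{equation}\label{eq:half}
\begin{split}
ax_n^p\pa_tu-\dv(A\nabla u+du)+b\cdot\nabla u+x_n^pcu+c_0u&=x_n^pf+f_0-\dv\mathbf f\quad\text{in }Q_1^+,\\
u&=0\quad\text{on }\{x_n=0\}.
\end{split}
\end{equation}
The main estimate of \cite{JX} bounds a H\"older norm of $u$ in $B_{1/2}^+\times(-1/4,0]$ by the data and by $\|u\|_{L^\gamma(Q_1^+)}$, for any $\gamma>0$. It holds down to $t=-1$ if $u$ vanishes initially.

Our proof tracks an integral norm of $(|u|-M)_+$, the \emph{excess} of $u$ outside a long interval $[-M,M]$. Suppose that the excess is at most a small number $\eta$. A logarithmic test function shows that $u$ is rarely near one of the two endpoints. That endpoint can therefore be moved inwards by $4$, at the price of doubling the excess. One use of the energy and Sobolev inequalities then moves both endpoints outwards by $1$ and lowers the excess to $C\eta^{1+\beta}$. The interval has become shorter, and the superlinear gain pays for rescaling back to the starting situation. Repeating this step gives H\"older continuity, with no prior knowledge that $u$ is bounded. The step is uniform in the position of the hyperplane $\{x_n=0\}$. After an odd reflection, all points are therefore treated in the same way.

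The paper is organized as follows.
\begin{itemize}
\item Section \ref{sec:sobolev} contains a weighted Poincar\'e inequality and a weighted Sobolev inequality.
\item In Section \ref{sec:weak}, we define weak solutions, remove the boundary by reflection, and prove an energy inequality.
\item In Section \ref{sec:holder}, we prove the decay estimate (Proposition \ref{prop:decay}). From it we deduce the main theorem (Theorem \ref{thm:main}) and the H\"older solvability of the Cauchy--Dirichlet problem (Theorem \ref{thm:global}). These contain Theorems 5.11, 5.15 and 5.16 of \cite{JX}.
\end{itemize}

The individual tools are classical. The superlinear gain is one step of De Giorgi's iteration, and the logarithm goes back to Nash \cite{Nash}, Moser \cite{Moser} and Kruzhkov \cite{Kr}. Controlling a normalized excess while the levels move and the domain shrinks to a point is an idea of Kilpel\"ainen--Mal\'y \cite{KM}. The passage from averages to H\"older continuity is Campanato's \cite{Ca}, and cylinders adapted to the weight appear in \cite{CS,GW}. From \cite{JX} we borrow the treatment of $\pa_ta$ in the Steklov averages, and the extension by zero to earlier times, which is credited there to a referee. For other short proofs in the elliptic case, see Tilli \cite{Tilli} and Klaus--Liao \cite{KL}. Our contribution is the combination of these tools into the single step of Proposition \ref{prop:decay}, which we have not seen elsewhere. No regularity theorem for elliptic or parabolic equations is quoted in the proofs.

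\section{Sobolev spaces and inequalities}\label{sec:sobolev}

\subsection{Weights and norms}

Put $p_-=\min(p,0)$, and fix exponents
\begin{equation}\label{eq:q}
q>q_*:=1+\frac{\max(n,2)+p}{2+p_-},\qquad \sigma=\frac{2q}{q-1}.
\end{equation}
Note that $q_*\ge2$. Unless we say otherwise, constants depend only on $n,p,q,\lambda,\Lambda$. Suprema of measurable functions are essential suprema. We write
\[
K_r=(-r,r)^n,\qquad P_r=K_r\times(-r,0].
\]
A \emph{weight} is a nonzero function $\rho(x)=|\ell_0+\ell_1x_n|$. It is \emph{normalized} if $|\ell_0|+|\ell_1|=1$, that is, if $\sup_{K_1}\rho=1$. Given a weight, set $\ud\mu=\rho^{p_-}\ud x$, $\ud\nu=\ud\mu\,\ud t$, and
\[
\|v\|_E=\|v\|_{L^\sigma(E,\nu)},\qquad [V]_E=\|\rho^{-p_-}V\|_{L^q(E,\nu)}.
\]
Integrals without an indicated measure are with respect to Lebesgue measure. H\"older's inequality gives
\begin{equation}\label{eq:holder}
\iint_E Vv^2\le[V]_E\|v\|_E^2.
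\end{equation}

Let $\rho$ be normalized. On $K_1$, both $\ud x$ and $\rho^p\ud x$ are at most $\ud\mu$. Moreover,
\begin{equation}\label{eq:weight}
\int_{-1}^1\rho^{-\theta}\,\ud x_n\le C(\theta)\quad\text{for }0\le\theta<1,\qquad\int_{K_{1/2}}\rho^p\ge\frac1C.
\end{equation}
The first bound follows by a change of variable if $|\ell_1|\ge1/4$, and from $\rho\ge1/2$ otherwise. The second holds because $\rho$ is $1$-Lipschitz and $1/2\le\sup_{K_{1/2}}\rho\le1$. In particular, $\mu(K_1)\le C$.

On each line parallel to the $x_n$-axis, a function $\phi$ is bounded by the integral of $|D_n\phi|+|\phi|$ along that line. Hence, for $1/2\le r\le1$,
\begin{equation}\label{eq:slice}
\int_{K_r}\rho^{-\theta}|\phi|\le C(\theta)\int_{K_r}\big(|D_n\phi|+|\phi|\big).
\end{equation}
The last term can be omitted if $\phi$ has compact support in $K_r$.

\subsection{Poincar\'e and Sobolev inequalities}

\begin{lem}\label{lem:poincare}
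Let $\rho$ be normalized, and let $\pi$ be a probability measure on $K_{3/4}$ with $\pi\le C_0\mu$. For $v\in H^1(K_{3/4})$,
\[
\int_{K_{3/4}}\Big|v-\int v\,\ud\pi\Big|\,\ud\mu\le C(1+C_0)\int_{K_{3/4}}|\nabla v|.
\]
\end{lem}

\begin{proof}
We may assume that $v$ has Lebesgue mean zero. By \eqref{eq:slice} with $\theta=-p_-$ and the usual Poincar\'e inequality, $\int|v|\,\ud\mu\le C\int|\nabla v|$. Also $|\int v\,\ud\pi|\le C_0\int|v|\,\ud\mu$.
\end{proof}

\begin{lem}\label{lem:sobolev}
There is $\chi>\sigma/2$ such that, for every normalized $\rho$, every interval $J$ and every $v\in L^2(J;H^1_0(K_1))$,
\[
\|v\|^2_{L^{2\chi}(K_1\times J,\nu)}\le C\Big(\sup_{t\in J}\int_{K_1}\rho^pv^2+\iint_{K_1\times J}|\nabla v|^2\Big).
\]
\end{lem}

\begin{proof}
For $N>\max(n,2)$ and $-p_-<\theta<1$, put
\[
\hat p=\frac p\theta,\qquad \chi=1+\frac{2+\min(\hat p,0)}{N+\hat p},\qquad 2^*=\frac{2N}{N-2}.
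\]
As $N\to\max(n,2)$ and $\theta\to1$, we have $\chi\to q_*/(q_*-1)>\sigma/2$. Fix $N$ and $\theta$ with $\chi>\sigma/2$. The lemma follows by integrating in time the inequality
\begin{equation}\label{eq:GN}
\int_{K_1}|v|^{2\chi}\,\ud\mu\le CI^{\chi-1}\int_{K_1}|\nabla v|^2,\qquad I=\int_{K_1}\rho^pv^2.
\end{equation}
To prove it, we may take $v\in C_c^\infty(K_1)$ with $\int|\nabla v|^2=1$. The usual Sobolev inequality gives $\int|v|^{2^*}\le C$. By \eqref{eq:slice} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:trace}
\int\rho^{-\theta}|v|^{1+k/2}\le C\Big(\int|v|^k\Big)^{1/2}\qquad\text{for }k=2\text{ and }k=2^*.
\end{equation}

If $p\ge0$, then H\"older's inequality and \eqref{eq:trace} give
\[
\Big(\int v^2\Big)^{\hat p+1}\le\Big(\int\rho^{-\theta}v^2\Big)^{\hat p}I\le C\Big(\int v^2\Big)^{\hat p/2}I.
\]
Thus $(\int v^2)^{\hat p+2}\le CI^2$, and
\[
\int|v|^{2\chi}\le\Big(\int|v|^{2^*}\Big)^{\frac{N-2}{N+\hat p}}\Big(\int v^2\Big)^{\frac{\hat p+2}{N+\hat p}}\le CI^{\chi-1}.
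\]

If $p<0$, then $-1<\hat p<0$. With $l=2(N+\hat p)/(N-2)$, the same two inequalities give
\[
\int\rho^p|v|^l\le\Big(\int\rho^{-\theta}|v|^{1+2^*/2}\Big)^{-\hat p}\Big(\int|v|^{2^*}\Big)^{1+\hat p}\le C.
\]
Hence $\int\rho^p|v|^{2\chi}\le(\int\rho^p|v|^l)^{2/l}I^{\chi-1}\le CI^{\chi-1}$.
\end{proof}

\section{Weak solutions}\label{sec:weak}

\subsection{Definitions}

In addition to \eqref{eq:ellip} and \eqref{eq:q}, we assume that
\begin{gather}
\big\||\pa_ta|+|c|\big\|_{L^q(Q_1^+,\,x_n^p\ud x\ud t)}+\big\||b|^2+|d|^2+|c_0|\big\|_{L^q(Q_1^+)}\le\Lambda,\label{eq:coeff}\\
F:=\|f\|_{L^q(Q_1^+,\,x_n^p\ud x\ud t)}+\|f_0\|_{L^q(Q_1^+)}+\|\mathbf f\|_{L^{2q}(Q_1^+)}<\infty.\label{eq:data}
\end{gather}
With
\[
m=ax_n^p,\qquad G=du-\mathbf f,\qquad g=x_n^p(f-cu)+f_0-c_0u-b\cdot\nabla u,
\]
equation \eqref{eq:half} reads $m\pa_tu=\dv(A\nabla u+G)+g$. Its weak form is
\begin{equation}\label{eq:weak}
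\iint u\,\pa_t(m\varphi)=\iint\big((A\nabla u+G)\cdot\nabla\varphi-g\varphi\big).
\end{equation}

\begin{defn}\label{def:weak}
A \emph{weak solution} of \eqref{eq:half} is a function
\[
u\in L^\infty(-1,0;L^2(B_1^+,x_n^p\ud x))\cap L^2(-1,0;H^1(B_1^+))
\]
with zero trace on $\{x_n=0\}$, such that \eqref{eq:weak} holds for all Lipschitz $\varphi$ that vanish on $\{x_n=0\}$, near $\{|x|=1\}$, near $t=0$ and near $t=-1$. It has \emph{zero initial value} if the last restriction on $\varphi$ can be dropped.
\end{defn}

\begin{rem}\label{rem:compare}
This setting includes that of \cite{JX}. The solutions considered there are continuous in time and admit more test functions, so they satisfy Definition \ref{def:weak}. The upper bound on $A$ is written there for the quadratic form, but is used as a bound on the matrix, as in \eqref{eq:ellip}.

The integrability conditions of \cite{JX} involve an exponent $\bar q>q_0$. Here $q_0=q_*$ if $n\ge3$. For $n\le2$, one has $q_0=p+2$ if $p\ge0$ and $q_0=3$ if $p<0$. In every case $q_0\ge q_*$. The conditions are \eqref{eq:coeff} with exponent $\bar q$, $\mathbf f\in L^{2\bar q}$, and the integrability of $f,f_0$ in \eqref{eq:data} with $q$ defined by $2/q=1/\bar q+1/q_0$. Since $q_0<q<\bar q$ and $x_n^p$ is integrable, they imply \eqref{eq:q}, \eqref{eq:coeff} and \eqref{eq:data}, after enlarging $\Lambda$. Moreover, $F$ is at most a constant times the quantity $F_1$ of \cite{JX}.
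\end{rem}

We shall use the lower order terms only through one majorant.

\begin{defn}\label{def:class}
Let $\rho$ be a weight, $E=U\times J$ a bounded cylinder, and $V\ge0$ with $[V]_E<\infty$. We write $u\in\cS(\rho,V;E)$ if
\[
u\in L^\infty(J;L^2(U,\rho^p\ud x))\cap L^2(J;H^1(U)),\qquad\|u\|_E<\infty,
\]
and \eqref{eq:weak} holds for all Lipschitz $\varphi$ compactly supported in the interior of $E$, with some $A$ as in \eqref{eq:ellip} and some $m,G,g$ satisfying
\begin{equation}\label{eq:structure}
\begin{gathered}
\lambda\rho^p\le m\le\Lambda\rho^p,\qquad|\pa_tm|\le V,\\
|G|\le V^{1/2}(1+|u|),\qquad|g|\le V^{1/2}|\nabla u|+V(1+|u|).
\end{gathered}
\end{equation}
\end{defn}

The class is preserved when $u$ is multiplied by a number in $[-1,1]$. Also,
\begin{equation}\label{eq:affine}
u\in\cS(\rho,V;E),\quad1\le\Theta\le2\quad\Longrightarrow\quad\Theta(u\pm2)\in\cS(\rho,36V;E).
\end{equation}

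\subsection{Reflection and scaling}

\begin{lem}\label{lem:reflect}
Let $u$ be a weak solution of \eqref{eq:half} with $F\le1$. Extend it to be odd in $x_n$, and let $Q=B_1\times(-1,0]$ and $\rho=|x_n|$. Then there is $V$ with $[V]_Q\le C$ such that $u\in\cS(\rho,V;E)$ for every cylinder $E\Subset Q$. If $u$ has zero initial value and is extended by zero to $t<-1$, the same holds with $Q=B_1\times(-2,0]$.
\end{lem}

\begin{proof}
In $Q_1^+$, \eqref{eq:structure} holds with
\[
V=x_n^p\big(|\pa_ta|+|c|+|f|\big)+|b|^2+|d|^2+|\mathbf f|^2+|c_0|+|f_0|.
\]
Since $x_n\le1$, we have $[V]_{Q_1^+}\le C$. Let $R(x',x_n)=(x',-x_n)$. Extend $m,V$ evenly and $g$ oddly, and for $x_n<0$ put
\[
A(x,t)=RA(Rx,t)R,\qquad G(x,t)=-RG(Rx,t).
\]
Then \eqref{eq:weak} in $Q$ with test function $\varphi$ is exactly \eqref{eq:weak} in $Q_1^+$ with test function $\varphi(x,t)-\varphi(Rx,t)$, which vanishes on $\{x_n=0\}$. The extension of $u$ lies in $L^2(-1,0;H^1(B_1))$ because its trace is zero. Lemma \ref{lem:sobolev}, applied to $u$ times a spatial cutoff, gives $\|u\|_E<\infty$.

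For the last assertion, put $m(x,t)=m(x,-1)$, $A=\lambda\,\mathrm{Id}$ and $G=0$, $g=V=0$ for $t<-1$.
\end{proof}

Let $\rho=|\ell_0+\ell_1x_n|$ with $1\le|\ell_0|+|\ell_1|\le2$, and let $0<r\le1$. Set
\[
h=\sup_{K_r}\rho\in[r,2],\qquad\tau=r^2h^p,\qquad E=K_r\times(-\tau,0].
\]
The \emph{$r$-rescaling} of a function $v$ on $E$ is the function $\tilde v(x,t)=v(rx,\tau t)$ on $P_1$, taken with the normalized weight $\tilde\rho(x)=\rho(rx)/h$. An $r$-rescaling followed by an $r'$-rescaling is an $rr'$-rescaling. If $\rho$ is normalized, then $\tau\le r$ and hence $E\subset P_r$.

\begin{lem}\label{lem:scale}
If $u\in\cS(\rho,V;E)$, then $\tilde u\in\cS(\tilde\rho,r^2\tilde V;P_1)$. There are constants $\delta,\kappa>0$ such that
\[
[r^2\tilde V]_{P_1}\le r^\delta[V]_E,\qquad\|\tilde v\|_{P_1}\le Cr^{-\kappa}\|v\|_E\quad\text{for all }v.
\]
\end{lem}

\begin{proof}
The function $\tilde u$ satisfies \eqref{eq:weak} with coefficients $h^{-p}\tilde m$, $\tilde A$, $r\tilde G$, $r^2\tilde g$. This gives the first assertion. Changing variables,
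\[
[r^2\tilde V]_{P_1}^q=r^{2q-n-2}h^{(q-1)p_--p}[V]_E^q,\qquad\|\tilde v\|_{P_1}^\sigma=r^{-n-2}h^{-p-p_-}\|v\|_E^\sigma.
\]
Since $q>2$, the exponent $(q-1)p_--p$ is nonpositive, so replacing $h$ by $r$ can only increase the first expression. We may thus take $q\delta=(q-1)(2+p_-)-n-p$, which is positive by \eqref{eq:q}, and $\kappa=n+2+|p|$.
\end{proof}

\subsection{Energy estimates}

\begin{lem}\label{lem:energy}
Let $\rho$ be normalized and $u\in\cS(\rho,V;P_1)$. Let $\Phi\ge0$ be a convex $C^1$ function whose derivative is Lipschitz and piecewise $C^1$. Suppose that $(\Phi')^2\le\Psi\Phi''$ for some function $\Psi\ge0$. Let $0\le\zeta\le1$ be smooth and vanish near $\pa K_1\times[-1,0]$. Then, for $t_1<t_2$ outside a null set depending only on $u$,
\begin{equation}\label{eq:energy}
\begin{split}
&\int m\zeta^2\Phi\,\ud x\,\Big|_{t_1}^{t_2}+\frac\lambda2\iint\zeta^2\Phi''|\nabla u|^2\\
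&\qquad\le C\iint\Big(|\nabla\zeta|^2\Psi+\rho^p|\pa_t\zeta|\Phi+V\zeta^2\big(\Phi+\Psi+(1+|u|)^2\Phi''\big)\Big).
\end{split}
\end{equation}
Here $\Phi,\Phi'',\Psi$ are evaluated at $u$, and the double integrals are over $K_1\times(t_1,t_2)$.
\end{lem}

\begin{proof}
Testing with $\varphi=\zeta^2\Phi'(u)$ gives, as we justify below,
\begin{equation}\label{eq:chain}
\int m\zeta^2\Phi\,\ud x\,\Big|_{t_1}^{t_2}=\iint\Phi\,\pa_t(m\zeta^2)+\iint\big(g\varphi-(A\nabla u+G)\cdot\nabla\varphi\big).
\end{equation}
Put
\[
X=\zeta\sqrt{\Phi''}\,|\nabla u|,\qquad Y=\big(|\nabla\zeta|+\zeta\sqrt V\big)\sqrt\Psi,\qquad Z=\zeta\sqrt{V\Phi''}\,(1+|u|).
\]
By \eqref{eq:structure} and $|\Phi'|\le\sqrt{\Psi\Phi''}$, the last integrand is at most
\[
-\lambda X^2+C(XY+XZ+YZ)\le-\tfrac\lambda2X^2+C(Y^2+Z^2).
\]
This proves \eqref{eq:energy}.

To justify \eqref{eq:chain}, let $v_\va(t)=\va^{-1}\int_{t-\va}^tv(s)\,\ud s$. Averaging the equation gives
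\[
m\,\pa_tu_\va=\dv(A\nabla u+G)_\va+g_\va+e_\va,\qquad e_\va=(u\,\pa_tm)_\va-u(\cdot,t-\va)(\pa_tm)_\va.
\]
We test this with $\varphi^\va=\zeta^2\Phi'(u_\va)$, which is allowed since $H^1_0(K_1)\subset L^\sigma(\mu)$ by \eqref{eq:slice} and \eqref{eq:GN}. Then we integrate the left side by parts in time.

The conjugate exponent $\sigma'$ of $\sigma$ satisfies $1/\sigma'=1/q+1/\sigma=1/(2q)+1/2$. Hence \eqref{eq:structure} gives $G\in L^2$ and $\rho^{-p_-}g\in L^{\sigma'}(\nu)$. Also $\rho^{-p_-}e_\va\to0$ in $L^{\sigma'}(\nu)$, because both terms of $e_\va$ tend to $u\,\pa_tm$ in this sense. On the other hand, $u_\va\to u$ and $\varphi^\va\to\varphi$ in $L^\sigma(\nu)$, and $\nabla\varphi^\va\rightharpoonup\nabla\varphi$ in $L^2$. Letting $\va\to0$ gives \eqref{eq:chain} whenever $t_1,t_2$ are Lebesgue points of $t\mapsto u(\cdot,t)\in L^2(K_1,\rho^p\ud x)$.
\end{proof}

\section{H\"older regularity}\label{sec:holder}

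\subsection{Improvement of the excess}

In this subsection, $\rho$ is normalized, $u\in\cS(\rho,V;P_1)$, and $[V]=[V]_{P_1}$. Widening the interval by one unit on each side improves the excess superlinearly.

\begin{lem}\label{lem:gain}
Let $\beta=1-\sigma/(2\chi)>0$. If $k\ge0$ and $[V]\le36(k+2)^{-2}$, then
\[
\|(|u|-k-1)_+\|_{P_{1/4}}\le C\|(|u|-k)_+\|_{P_{1/2}}^{1+\beta},
\]
with $C$ independent of $k$.
\end{lem}

\begin{proof}
Let $Y=\|(|u|-k)_+\|_{P_{1/2}}$. Use Lemma \ref{lem:energy} with $\Phi(y)=(|y|-k-1)_+^2$, $\Psi=2\Phi$, $t_1<-1/2$, and a cutoff $\zeta$ equal to $1$ on $P_{1/4}$ and to $0$ on $P_1\setminus P_{1/2}$. Where $|u|>k+1$, we have $1+|u|\le(k+2)(|u|-k)$. So by \eqref{eq:holder}, the right side of \eqref{eq:energy} is at most $CY^2$.

Lemma \ref{lem:sobolev} now shows that $v=\zeta(|u|-k-1)_+$ satisfies $\|v\|_{L^{2\chi}(\nu)}\le CY$. Chebyshev's inequality gives $\nu(\{v>0\})\le Y^\sigma$. Therefore
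\[
\|v\|_{P_1}\le\|v\|_{L^{2\chi}(\nu)}\,\nu(\{v>0\})^{\frac1\sigma-\frac1{2\chi}}\le CY^{1+\beta}.\qedhere
\]
\end{proof}

Next, $u$ cannot often be near both ends of a long interval.

\begin{lem}\label{lem:log}
There are constants $M_0\ge5$ and $C$ with the following property. If $M\ge M_0$, $[V]\le M^{-2}$ and $\|(|u|-M)_+\|_{P_1}\le1$, then for one choice of sign,
\[
\nu\big(P_{1/2}\cap\{\pm u>M-4\}\big)\le C(\log M)^{-1/2}.
\]
\end{lem}

\begin{proof}
All constants in this proof are independent of $M$. Let $e=1+(|u|-M)_+$, so that $\|e\|_{P_1}\le C$. Choose $t_1\in(-1,-1/2)$, outside the null set of Lemma \ref{lem:energy}, with $\int_{K_1}e(x,t_1)^2\,\ud\mu\le C$.

Fix cutoffs $\zeta_1\in C_c^\infty(K_{3/4})$ and $\zeta_2\in C_c^\infty(K_1)$, equal to $1$ on $K_{1/2}$ and on $K_{3/4}$ respectively. Put $w(t)=\int m\zeta_1^2\,\ud x$. By \eqref{eq:weight} and $|\pa_tm|\le V$,
\[
w(t)\ge1/C,\qquad|w(t)-w(t_1)|\le CM^{-2}.
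\]
Replacing $u$ by $-u$ if necessary, we may assume that
\begin{equation}\label{eq:sign}
\int_{\{u(\cdot,t_1)>0\}}m(x,t_1)\zeta_1^2\,\ud x\le\tfrac12w(t_1).
\end{equation}

Define $\Phi\in C^1(\R)$ by $\Phi(y)=0$ for $y\le0$ and $\Phi''(y)=(1+(M-y)_+)^{-2}$ for $y>0$. Thus
\[
\Phi(y)=\log\frac{1+M}{1+M-y}-\frac y{1+M}\quad\text{for }0\le y\le M,
\]
and $\Phi'(y)\le1+y-M$ for $y\ge M$. With $L=\log(1+M)$ and $\Psi(y)=(1+(y-M)_+)^2$, it follows that
\[
(\Phi')^2\le\Psi\Phi'',\qquad\Phi\le L+\Psi,\qquad\Phi(y)\ge L-3\quad\text{for }y\ge M-4.
\]
Let $v=\Phi(u)$. We have $\Psi(u)\le e^2$, $\Phi''\le1$ and $1+|u|\le2Me$. So for $\zeta=\zeta_i$, the integrand on the right of \eqref{eq:energy} is at most $C(1+M^2V)e^2$. By \eqref{eq:holder}, for a.e.\ $t>t_1$,
\begin{equation}\label{eq:log}
\int m\zeta_i^2v\,\ud x\,\Big|_{t_1}^t+\frac\lambda2\int_{t_1}^t\!\int\zeta_i^2\Phi''(u)|\nabla u|^2\le C,\qquad i=1,2.
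\end{equation}

Take $i=1$. Since $v\le L+e^2$, and $v=0$ where $u\le0$, \eqref{eq:sign} gives
\[
\int m\zeta_1^2v\,\ud x\,\Big|_t\le\frac L2w(t_1)+C\le\frac L2w(t)+C.
\]
So the mean of $v(\cdot,t)$ with respect to the probability measure $\pi_t=m\zeta_1^2\,\ud x/w(t)\le C\mu$ is at most $L/2+C$.

Take $i=2$. The term at $t_1$ in \eqref{eq:log} is at most $CL$, and $|\nabla v|\le e\sqrt{\Phi''(u)}\,|\nabla u|$. The Cauchy--Schwarz inequality gives
\[
\int_{t_1}^0\!\int_{K_{3/4}}|\nabla v|\le C\sqrt L.
\]

These two facts and Lemma \ref{lem:poincare} yield
\[
\iint_{P_{1/2}}\Big(v-\frac L2-C\Big)_+\ud\nu\le C\sqrt L.
\]
If $M_0$ is large, the integrand is at least $L/4$ on $\{u>M-4\}$. The lemma follows.
\end{proof}

Together, the two lemmas give a statement that reproduces its own hypothesis.

\begin{prop}\label{prop:decay}
There are constants $r_0\in(0,1/4]$, $\eta\in(0,1]$ and $M\ge5$ with the following property. Call $u$ \emph{admissible} if $u\in\cS(\rho,V;P_1)$ for some normalized $\rho$ and some $V$, with
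\[
[V]_{P_1}\le M^{-2},\qquad\|(|u|-M)_+\|_{P_1}\le\eta.
\]
If $u$ is admissible, then for one choice of sign, the $r_0$-rescaling of $\frac M{M-1}(u\pm2)$ is admissible.
\end{prop}

\begin{proof}
We choose $r_0$, $\eta$ and $M$ in this order. Fix $r_0\le1/4$ with $36r_0^\delta\le1$. By \eqref{eq:affine} and Lemma \ref{lem:scale}, the condition on $V$ is then preserved, whatever $M$ is.

Given $\eta$, take $M\ge M_0$ so large that the bound in Lemma \ref{lem:log} is at most $(\eta/4)^\sigma$. By symmetry, suppose that the lemma holds with the plus sign. Pointwise,
\[
\big(|u+2|-(M-2)\big)_+\le(|u|-M)_++4\cdot\mathbf 1_{\{u>M-4\}},
\]
so the left side has norm at most $2\eta$ in $P_{1/2}$. Lemma \ref{lem:gain}, applied to $u+2$ with $k=M-2$, gives
\[
\big\|\big(|u+2|-(M-1)\big)_+\big\|_{P_{1/4}}\le C\eta^{1+\beta}.
\]
By Lemma \ref{lem:scale}, the $r_0$-rescaling $u_1$ of $\frac M{M-1}(u+2)$ therefore satisfies
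\[
\|(|u_1|-M)_+\|_{P_1}\le Cr_0^{-\kappa}\eta^{1+\beta}.
\]
Here $C$ depends on neither $\eta$ nor $M$. It remains to choose $\eta$ with $Cr_0^{-\kappa}\eta^\beta\le1$.
\end{proof}

\subsection{Interior H\"older estimates}

We write $\|u\|_{C^\alpha(E)}$ for the sum of $\sup_E|u|$ and the H\"older seminorm of $u$ on $E$ with respect to the distance $|x-y|+|t-s|$. In the next theorem, the set where the weight vanishes passes through the interior of the cylinder.

\begin{thm}\label{thm:interior}
Let $Q=B_1\times(-T,0]$ with $T\in\{1,2\}$, let $\rho=|x_n|$, and let $\gamma>0$. Suppose that $u\in\cS(\rho,V;E)$ for every cylinder $E\Subset Q$, with $[V]_Q\le\Lambda_1$ and $\|u\|_{L^\gamma(Q)}\le1$. Then $u$ has a continuous representative, and $\|u\|_{C^\alpha(\mathcal K)}\le C$ for every compact $\mathcal K\subset Q$. The exponent $\alpha>0$ depends only on $n,p,q,\lambda,\Lambda$, while $C$ depends also on $\Lambda_1,\gamma,\mathcal K$.
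\end{thm}

\begin{proof}
For $z=(x,t)\in Q$, put
\[
\tau_x(r)=r^2(r+|x_n|)^p,\qquad\cQ_r(z)=(x+K_r)\times(t-\tau_x(r),t].
\]
Since $p>-1$, for $k\ge1$ and $r\le1$ we have
\begin{equation}\label{eq:tau}
k\tau_x(r)\le\tau_x(kr)\le k^{2+|p|}\tau_x(r),\qquad\tfrac12r^{2+|p|}\le\tau_x(r)\le Cr.
\end{equation}

\emph{Step 1: decay at each point.} Fix $r_1\le1$ with $r_1^\delta\Lambda_1\le M^{-2}$. Let $\varrho\le r_1$ and $\cQ_\varrho(z)\Subset Q$. Translate $z$ to the origin, and let $\tilde u$ be the $\varrho$-rescaling of $u$. By Lemma \ref{lem:scale}, $\tilde u/\Theta$ is admissible, where
\[
\Theta=1+\eta^{-1}\|\tilde u\|_{P_1}\le C\varrho^{-\kappa}\big(1+\|u\|_{\cQ_\varrho(z)}\big).
\]
Apply Proposition \ref{prop:decay} repeatedly, and put $\vartheta=1-1/M$. We obtain numbers $k_j$, with $k_0=0$ and $|k_{j+1}-k_j|=2\Theta\vartheta^j$, such that the $r_0^j\varrho$-rescaling of $(u-k_j)/(\Theta\vartheta^j)$ is admissible. Admissible functions are uniformly bounded in $L^1(P_1)$. So the Lebesgue mean of $|u-k_j|$ over $\cQ_{r_0^j\varrho}(z)$ is at most $C\Theta\vartheta^j$.

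Let $u^*(z)=\lim k_j$, and define $\alpha_0\in(0,1)$ by $r_0^{\alpha_0}=\vartheta$. Using \eqref{eq:tau} for intermediate radii, we get
\begin{equation}\label{eq:campanato}
|u^*(z)|\le C\Theta,\qquad\frac1{|\cQ_r(z)|}\iint_{\cQ_r(z)}|u-u^*(z)|\le C\Theta\Big(\frac r\varrho\Big)^{\alpha_0}\quad\text{for }0<r\le\varrho.
\end{equation}
In particular, $u^*(z)$ does not depend on $\varrho$. If $x_n\ne0$, then $\tau_x(r)$ is comparable to $r^2$ as $r\to0$. Lebesgue's differentiation theorem for parabolic cylinders therefore gives $u^*=u$ a.e. From now on we take $u=u^*$. By \eqref{eq:campanato}, $u$ is locally bounded.

\emph{Step 2: the bound in terms of $L^\gamma$.} Fix $\va\in(0,1)$ with $\va\sigma<\gamma(1+p_-)$. H\"older's inequality gives $\iint_Q|u|^{\va\sigma}\,\ud\nu\le C$. Hence \eqref{eq:campanato} implies
\[
1+|u(z)|\le C\varrho^{-\kappa}\sup_{\cQ_\varrho(z)}(1+|u|)^{1-\va}.
\]
For $d_0>0$, let
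\[
\psi(z)=\big(\min(1-|x|,t+T)-d_0\big)_+,\qquad H=\sup_Q\psi^{\kappa/\va}(1+|u|)<\infty.
\]
Where $\psi(z)>0$, take $\varrho$ to be a small fixed multiple of $\psi(z)$, so that $\varrho\le r_1$ and $\psi\ge\psi(z)/2$ on $\cQ_\varrho(z)$. This is possible by \eqref{eq:tau}. We obtain $H\le CH^{1-\va}$, and so $H\le C$. Thus $|u|\le C$ on each compact subset of $Q$. Consequently, \eqref{eq:campanato} holds for all $z\in\mathcal K$ with one fixed $\varrho$ and with $\Theta\le C$.

\emph{Step 3: comparison of two points.} Let $z=(x,t)$ and $z'=(y,s)$ be distinct points of $\mathcal K$ with $s\le t$. Put
\[
r=|x-y|+|t-s|^{1/(2+|p|)},\qquad k=2+2^{|p|}.
\]
By Step 2, it suffices to consider $kr\le\varrho$. The ratio $\tau_y(r)/\tau_x(r)$ lies between $2^{-|p|}$ and $2^{|p|}$, and $t-s\le2\tau_x(r)$. By \eqref{eq:tau}, $\cQ_r(z')\subset\cQ_{kr}(z)$, and these cylinders have comparable volumes. Average the inequality
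\[
|u(z)-u(z')|\le|u-u(z)|+|u-u(z')|
\]
over $\cQ_r(z')$ and use \eqref{eq:campanato}. This gives $|u(z)-u(z')|\le Cr^{\alpha_0}$, which proves the theorem with $\alpha=\alpha_0/(2+|p|)$.
\end{proof}

\subsection{H\"older estimates up to the boundary and the initial time}

\begin{thm}\label{thm:main}
Let $n\ge1$ and $p>-1$, and assume \eqref{eq:ellip}, \eqref{eq:q}, \eqref{eq:coeff} and \eqref{eq:data}. There is $\alpha>0$, depending only on $n,p,q,\lambda,\Lambda$, such that every weak solution $u$ of \eqref{eq:half} satisfies, for every $\gamma>0$,
\[
\|u\|_{C^\alpha(B_{1/2}^+\times(-1/4,0])}\le C\big(\|u\|_{L^\gamma(Q_1^+)}+F\big).
\]
If $u$ has zero initial value, the same estimate holds in $B_{1/2}^+\times[-1,0]$. The constant $C$ depends only on $n,p,q,\lambda,\Lambda,\gamma$.
\end{thm}

\begin{proof}
We may assume that the right side is finite and nonzero. By linearity, we may then assume that $F\le1$ and that the odd extension of $u$ has $L^\gamma$ norm at most $1$. By Lemma \ref{lem:reflect}, Theorem \ref{thm:interior} applies. Take $T=1$ and $\mathcal K=\overline B_{1/2}\times[-1/4,0]$ for the first assertion, and $T=2$ and $\mathcal K=\overline B_{1/2}\times[-1,0]$ for the second.
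\end{proof}

\subsection{The Cauchy--Dirichlet problem}

We return to \eqref{eq:general}. Let $m,G,g,F$ and the majorant $V$ from the proof of Lemma \ref{lem:reflect} be defined with $\Omega,\omega$ in place of $B_1^+,x_n$. A weak solution with zero initial value is a function
\[
u\in L^\infty(-1,0;L^2(\Omega,\omega^p\ud x))\cap L^2(-1,0;H^1_0(\Omega))
\]
that satisfies \eqref{eq:weak} for all Lipschitz $\varphi$ vanishing on $\pa\Omega\times[-1,0]$ and near $t=0$.

\begin{thm}\label{thm:global}
Assume \eqref{eq:ellip} and \eqref{eq:q}, and assume \eqref{eq:coeff} and \eqref{eq:data} with $\Omega,\omega$ in place of $B_1^+,x_n$. Then \eqref{eq:general} has exactly one weak solution with zero initial value, and
\[
\|u\|_{C^\alpha(\overline\Omega\times[-1,0])}\le CF.
\]
Here $\alpha>0$ and $C$ depend only on $n,p,q,\lambda,\Lambda,\Omega$ and the constants comparing $\omega$ with $\dist(\cdot,\pa\Omega)$.
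\end{thm}

\begin{proof}
Suppose first that $F\le1$, and let $u$ be a solution, extended by zero to $t<-1$.

Near a boundary point, $\Omega$ is a Lipschitz epigraph $\{x_n>\phi(x')\}$ in suitable coordinates. The map $y=(x',x_n-\phi(x'))$, followed by a dilation, turns \eqref{eq:general} into \eqref{eq:half}. The factor $(\omega/y_n)^p$ is independent of time and bounded above and below, so it is absorbed into $a,c,f$. Near an interior point, Theorem \ref{thm:interior} applies with $p=0$, since replacing $p$ by $0$ does not increase $q_*$. Together with Theorem \ref{thm:main} and a finite covering, this gives
\begin{equation}\label{eq:cover}
\|u\|_{C^\alpha(\overline\Omega\times[-1,0])}\le C\big(\|u\|_{L^2(\Omega\times(-1,0))}+1\big).
\end{equation}

The same charts and a partition of unity carry Lemma \ref{lem:sobolev} over to $\Omega$, with $\omega$ in place of $\rho$. Since $u(\cdot,t)\in H_0^1(\Omega)$, the proof of Lemma \ref{lem:energy} works in $\Omega$ with $\zeta\equiv1$ and $\Phi(y)=y^2$. For $J=(t_1,t_2)$, put
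\[
\mathcal E_J=\sup_{t\in J}\int_\Omega\omega^pu^2+\iint_{\Omega\times J}|\nabla u|^2.
\]
By \eqref{eq:holder} and the two lemmas, for a.e.\ $t_1$,
\[
\mathcal E_J\le C\int_\Omega\omega^pu(x,t_1)^2\,\ud x+C[V]_{\Omega\times J}(1+\mathcal E_J).
\]
Starting from a time before $-1$, divide the time interval into a bounded number of pieces on which $C[V]_{\Omega\times J}\le1/2$. We obtain $\mathcal E_{(-1,0)}\le C$, so the right side of \eqref{eq:cover} is at most $C$. By linearity, the asserted estimate holds for every $F$. The case $F=0$ gives uniqueness.

For existence we use Galerkin's method. Let $e_1,e_2,\ldots\in C_c^\infty(\Omega)$ be linearly independent with dense span in $H^1_0(\Omega)$. Seek $u_k(\cdot,t)\in\operatorname{span}(e_1,\dots,e_k)$, with $u_k(\cdot,-1)=0$, that satisfies the equation tested with $e_1,\dots,e_k$. This is a solvable linear system of ordinary differential equations, because its coefficients are integrable and the matrix $(\int me_ie_j\,\ud x)$ is uniformly positive definite.

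The energy estimate above applies to $u_k$. So a subsequence converges weakly in $L^2(-1,0;H_0^1(\Omega))$ and in $L^\sigma(\nu)$ to a function $u$ of finite energy. Passing to the limit gives \eqref{eq:weak} for $\varphi=\xi(t)e_i(x)$ with $\xi\in C^1$ and $\xi(0)=0$. Such products span a dense subspace of
\[
\big\{\varphi\in L^2(-1,0;H^1_0(\Omega)):\ \pa_t\varphi\in L^2(\omega^p\ud x\ud t),\ \varphi(\cdot,0)=0\big\}.
\]
By Lemma \ref{lem:sobolev}, this space embeds in $L^\sigma(\nu)$, so every term of \eqref{eq:weak} is continuous on it. Hence \eqref{eq:weak} holds on the whole space, and $u$ is a weak solution.
\end{proof}

\begin{rem}
The solution just constructed is also a solution in the sense of \cite{JX}. Its extension by zero is H\"older continuous, so $u\in C([-1,0];L^2(\Omega,\omega^p\ud x))$ and $u(\cdot,-1)=0$. The identity with an arbitrary terminal time, used in \cite{JX}, follows from the last paragraph of the proof by multiplying $\varphi$ by cutoffs in $t$.
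\end{rem}

\end{document}
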